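\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,mathtools}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sg}{\cdot\nabla}
\newcommand{\st}{_{s,t}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Rough 2D Euler equation: a short proof]{A short proof of well-posedness
for the rough 2D Euler equation with bounded vorticity}
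\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Roveri and Triggiano on the 2D Euler
equation with bounded vorticity and rough transport noise: the solution exists,
is unique, is advected by its flow and depends continuously on the data. The
hypotheses and the class of solutions are unchanged. Uniqueness is obtained by
testing against the flow of a classical ODE, with no doubling of variables. The
solution map turns out to be H\"older continuous on bounded sets.
\end{abstract}
\maketitle

\section{Introduction}

By Yudovich's theorem \cite{Yud63}, the 2D Euler equation is well posed for
bounded vorticity. Brze\'zniak, Flandoli and Maurelli \cite{BFM16} extended this
to Brownian transport noise. Rough path theory \cite{Lyo98,FV10,FH20} allows one
to ask the same question for less regular signals, that is, for
\begin{equation}\label{eq:euler}
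\partial_t w+u\sg w=\sum_{j=1}^M\sigma_j\sg w\,\dot Z^j,
\qquad u=K*w,\qquad w|_{t=0}=w_0 .
\end{equation}
Here $x$ ranges over the unit torus $\T^2$, $K$ is the Biot--Savart kernel,
$w_0$ is bounded, the $\sigma_j$ are divergence-free $C^3$ vector fields, and
$Z$ is enhanced to a geometric $p$-rough path with $p\in[2,3)$.

Well-posedness of \eqref{eq:euler} was proved by Roveri and Triggiano
\cite{RT24}. Galeati, Leahy and Nilssen \cite{GLN25} obtained it independently
on $\R^2$, within a wider theory covering Osgood and DiPerna--Lions drifts.
Nilssen and Vean \cite{NV26} have since treated the linear equation for all $p$.
These works rely on unbounded rough drivers \cite{BG17,DGHT19}. To prove
uniqueness they derive an equation for a tensor product of solutions, concentrate
it on the diagonal, and bound the resulting commutators and remainders uniformly.
There is a reason for this detour. The weak formulation needs test functions with
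three derivatives, whereas the flow is only H\"older continuous. Direct duality
\cite{DFS17,BDFT21} applies when the flow is smooth: for $p\in[2,3)$, the result
of \cite{BDFT21} asks for five derivatives of $\sigma$ and has no drift.

We show that duality suffices after all, provided the dual equation is solved
only approximately. We mollify $u$ and $\sigma$ at scale $\eps$, replace $Z$ by a
smooth path at rough distance $\eps^3$, and transport a test function along the
resulting classical flow. The noise is then wrong by $\eps^3$, while the third
derivative of the test function has size $\eps^{-2}$. A four-term identity,
\eqref{eq:four} below, shows that the error in the duality relation is the
product of the two, namely $O(\eps)$. The log-Lipschitz drift costs a further
factor $\eps^{-C\tau}$ over a time $\tau$, which is harmless for small $\tau$.

The rest of the proof is also short. We regard the drift as one more driving
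signal, of bounded variation. The usual Lipschitz continuity of the It\^o--Lyons
map then reduces the Lagrangian theory to Osgood's lemma, and existence follows
by Picard iteration. We need no doubling of variables, commutator estimate,
a priori estimate on remainders, rough Gr\"onwall lemma or compactness argument.
The one result on rough differential equations that we import is the textbook
theorem in finite dimensions (Theorem~\ref{thm:rde}).

Several ingredients are borrowed. Testing against the flow of a regularized drift
is Holmgren's method; see \cite{BDRS15} for continuity equations and \cite{Cat16}
for rough noise with constant coefficients. The loss $\eps^{-C\tau}$ is familiar
from \cite{BC94}. The iteration on flows follows \cite{MP94,BFM16}, the role of
the $1$-variation of the drift is stressed in \cite{GLN25}, and the splitting of
test functions in Proposition~\ref{prop:push} and Lemma~\ref{lem:w} comes from
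\cite{BG17,DGHT19}. To our knowledge, the new step is the approximate duality in
the noise, Proposition~\ref{prop:dual}.

After stating the theorem, we collect the tools in Section~\ref{sec:prel} and
construct the flow in Section~\ref{sec:flow}. Section~\ref{sec:exist} gives
existence, and Section~\ref{sec:uniq} gives uniqueness and continuity. Two
classical lemmas are proved in the appendix.

\subsection{Main results}

We write $g\st=g_t-g_s$ and $w(f)=\int_{\T^2}wf$, and sum over repeated indices.
As in \cite{RT24}, $W^{-n,1}$ is the dual of $W^{n,1}(\T^2)$. Set
$V_j=-\sigma_j$ and identify a vector field with the operator
$V_jf=V_j\sg f$. For a rough path $\bZ=(Z,\ZZ)$ let
\[
A^1\st=Z^j\st V_j,\qquad A^2\st=\ZZ^{ij}\st V_iV_j,\qquad A\st=A^1\st+A^2\st .
\]
The operators $A^1,A^2$ are those denoted by $A^{1,*},A^{2,*}$ in \cite{RT24}.
The following is the notion of solution of that paper, with the linear equation
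singled out.

\begin{definition}\label{def:sol}
Let $u$ be a bounded divergence-free vector field. A function
$w\in C_tW^{-1,1}\cap L^\infty_{t,x}$ \emph{solves the linear equation with
drift $u$} if the remainder
\begin{equation}\label{eq:weak}
w^\natural\st(f)\coloneqq w\st(f)-\int_s^t w_r(u_r\sg f)\,dr-w_s(A\st f),
\qquad f\in W^{3,1},
\end{equation}
has finite localized $\frac p3$-variation in $W^{-3,1}$. This means that, for
some control $\overline\omega$ and some $L>0$, the sums
$\sum_{[s,t]\in\Pi}\|w^\natural\st\|_{W^{-3,1}}^{p/3}$ are bounded uniformly over
the partitions $\Pi$ of $[0,T]$ whose intervals satisfy
$\overline\omega(s,t)\le L$. If moreover $u=K*w$ and $w|_{t=0}=w_0$, then $w$ is
a \emph{solution of \eqref{eq:euler}}.
\end{definition}

\begin{theorem}\label{thm:main}
Let $w_0\in L^\infty(\T^2)$, let $\bZ$ be a geometric $p$-rough path with
$p\in[2,3)$, and let $\sigma_1,\dots,\sigma_M\in C^3(\T^2,\R^2)$ be
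divergence-free.
\begin{enumerate}
\item \textup{(Theorem~\ref{thm:flow})} If $w$ is a solution of
\eqref{eq:euler} and $u=K*w$, there is a unique controlled rough path $\phi$ such
that
\begin{equation}\label{eq:flow}
\phi_t=\Id+\int_0^tu_r(\phi_r)\,dr-\int_0^t\sigma_j(\phi_r)\,d\bZ^j_r .
\end{equation}
\item \textup{(Theorems~\ref{thm:exist} and~\ref{thm:cont})} Equation
\eqref{eq:euler} has exactly one solution, and $w_t=(\phi_t)_\#w_0$. The map
$(w_0,\sigma,\bZ)\mapsto w$ is continuous from
$L^\infty\times(C^3)^M\times\mathscr C^{p\text{-var}}_g$ to $C_tW^{-1,1}$ and to
$L^\infty_{t,x}$ with the weak-$*$ topology. As a map into $C_tW^{-1,1}$, it is
H\"older continuous on bounded sets.
\end{enumerate}
\end{theorem}

\section{Preliminaries}\label{sec:prel}

Functions on $\T^2$ are identified with periodic functions on $\R^2$. A flow is
viewed as a map of $\R^2$ with $\phi_t-\Id\in C(\T^2,\R^2)$. The constants in
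$\lesssim$ and $O(\cdot)$ depend on $p,M,T$ and on upper bounds for the norms of
the data. They never depend on $\eps$, on the times $s,t$, or on test functions.
We write $O_\eps(\cdot)$ when dependence on $\eps$ is allowed.

\subsection{Rough differential equations}

For a two-index function $g$, let $\|g\|^q_{q,[s,t]}$ be the supremum of
$\sum_{[r,r']\in\Pi}|g_{r,r'}|^q$ over the partitions $\Pi$ of $[s,t]$. It is a
superadditive function of the interval. A \emph{control} is a continuous
superadditive function that vanishes on the diagonal. We use the control and the
metric
\[
\omega_\bZ(s,t)=\|Z\|^p_{p,[s,t]}+\|\ZZ\|^{p/2}_{p/2,[s,t]},\qquad
\varrho(\bZ,\tilde\bZ)=\|Z-\tilde Z\|_{p,[0,T]}+\|\ZZ-\tilde\ZZ\|_{p/2,[0,T]} .
\]
The space $\mathscr C^{p\text{-var}}_g$ of geometric rough paths is the
$\varrho$-closure of the lifts $\bY=(Y,\YY)$,
$\YY^{ij}\st=\int_s^tY^i_{s,r}\,dY^j_r$, of smooth paths. Its elements satisfy
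\begin{equation}\label{eq:chen}
\ZZ^{ij}\st=\ZZ^{ij}_{s,r}+\ZZ^{ij}_{r,t}+Z^i_{s,r}Z^j_{r,t},\qquad
\ZZ^{ij}\st+\ZZ^{ji}\st=Z^i\st Z^j\st .
\end{equation}

In this subsection $V_j\in C^3_b(\R^d,\R^d)$ are arbitrary, $I$ is a compact
interval and $F\in C^1(I,\R^d)$. In the spirit of Davie \cite{Dav08}, we say that
a continuous path $X$ solves
\begin{equation}\label{eq:rde}
dX=dF+V_j(X)\,d\bZ^j
\end{equation}
if the remainders
\[
X^\natural\st\coloneqq X\st-F\st-V_j(X_s)Z^j\st-(DV_j\,V_i)(X_s)\ZZ^{ij}\st
\]
satisfy $\sum_{[s,t]\in\Pi}|X^\natural\st|\to0$ as the mesh of $\Pi$ tends to
zero. Classical solutions for smooth $Z$ have this property. So do solutions
$(X,V(X))$ in the sense of controlled paths \cite{Gub04}, of any regularity
$q\in[p,3)$ and with any localization. Indeed, the basic estimate for the rough
integral bounds their remainder on short intervals by a control to the power
$3/q>1$.

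\begin{theorem}\label{thm:rde}
Equation \eqref{eq:rde} has exactly one solution for each initial value. Set
$\omega(s,t)=\omega_\bZ(s,t)+\|F\|_{1,[s,t]}$.
\begin{enumerate}
\item[(a)] We have $|X^\natural\st|\le C\omega(s,t)^{3/p}$, where $C$ depends only
on $p,d,M$ and on upper bounds for $\omega(I)$ and $\|V\|_{C^2}$.
\item[(b)] If $\tilde X$ solves the equation with data
$(\tilde F,\tilde V,\tilde\bZ)$, and $x,\tilde x$ are the initial values, then
\[
\sup_I|X-\tilde X|\le C\big(|x-\tilde x|+\|F-\tilde F\|_{1,I}
+\|V-\tilde V\|_{C^3}+\varrho(\bZ,\tilde\bZ)\big),
\]
where $C$ depends only on $p,d,M$ and on upper bounds for $\omega(I)$,
$\tilde\omega(I)$, $\|V\|_{C^3}$ and $\|\tilde V\|_{C^3}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $F=\tilde F=0$, the existence of a solution satisfying (a) and (b) is
\cite[Theorem~10.14, Corollary~10.15, Theorem~10.26]{FV10} with $\gamma=3$. In
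general, apply that result to the driver $(Z,F)$, attaching the constant
coordinate fields to $F$. The missing iterated integrals are Riemann--Stieltjes
integrals \cite[Section~9.4]{FV10}. They are bilinear, and are bounded by
$2\|Z\|_{p,[s,t]}\|F\|_{1,[s,t]}$ or by $\|F\|^2_{1,[s,t]}$. Hence the joint lift
is a locally Lipschitz function of $(\bZ,F)$, which gives (b). The new terms in
the expansion are $O(\omega^{1+1/p})=O(\omega^{3/p})$, which gives (a).

Now let $X$ be any solution in the above sense, and let $X^s$ be the solution
just obtained, started from $X_s$ at time $s$. For $s\le t\le r$, (b) and (a) give
$|X^t_r-X^s_r|\lesssim|X_t-X^s_t|\lesssim|X^\natural\st|+\omega(s,t)^{3/p}$.
Summing over fine partitions of $[\min I,r]$ shows that $X_r=X_r^{\min I}$.
\end{proof}

\subsection{Mollifiers and the Biot--Savart kernel}

Fix $\rho\in C_c^\infty(B_1)$ with integral one and vanishing moments of orders
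one and two; it changes sign. Let $J_\eta$ be the convolution with
$\eta^{-2}\rho(\cdot/\eta)$. By Taylor's formula, for $q\in\{1,\infty\}$ and
$k\le3$,
\begin{equation}\label{eq:moll}
\begin{aligned}
\|D^m(f-J_\eta f)\|_{L^q}&\lesssim\eta^{k-m}\|D^kf\|_{L^q}&&\text{if }m\le k,\\
\|D^mJ_\eta f\|_{L^q}&\lesssim\eta^{k-m}\|D^kf\|_{L^q}&&\text{if }m\ge k.
\end{aligned}
\end{equation}

Let $\ell(r)=r(1+\log^+(1/r))$, an increasing function. A vector field $u$ on
$[0,T]\times\T^2$ is \emph{admissible} if it is continuous, divergence-free, and
satisfies $|u_t(x)-u_t(y)|\le C\ell(|x-y|)$. Its norm is $\|u\|_\infty$ plus the
best constant $C$.

Recall that $|K(x)|\lesssim|x|^{-1}$ and $|DK(x)|\lesssim|x|^{-2}$, where $|x|$
is the distance from $0$ in $\T^2$. The field $K*g$ is divergence-free and its
curl is $g-\int g$. If $X$ is a measure-preserving map of $\T^2$, the
push-forward $(X_\#g)(f)=\int g\,f(X)$ satisfies
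$\|X_\#g\|_\infty\le\|g\|_\infty$.

\begin{lemma}\label{lem:BS}
If $X,\tilde X$ are measure-preserving and $g\in L^\infty$, then
\[
\|K*(X_\#g-\tilde X_\#g)\|_\infty+\|X_\#g-\tilde X_\#g\|_{W^{-1,1}}
\lesssim\|g\|_\infty\,\ell(\|X-\tilde X\|_\infty).
\]
If $w\in C_tW^{-1,1}\cap L^\infty_{t,x}$, then $K*w$ is admissible, with norm
$\lesssim\|w\|_\infty$.
\end{lemma}

\begin{proof}
Let $\eta=\|X-\tilde X\|_\infty$ and $k(a)=\min(|a|^{-1},\eta|a|^{-2})$, so that
$\int k\lesssim\ell(\eta)$. For $|a-a'|\le\eta$ we have
$|K(a)-K(a')|\lesssim k(a)+k(a')$: use the bound on $K$ if
$\min(|a|,|a'|)\le2\eta$, and the bound on $DK$ otherwise. Take $a=x-X(y)$ and
$a'=x-\tilde X(y)$, and integrate in $y$. Since both maps preserve measure, this
bounds the first term. The second term is controlled by the first, because a
function with zero mean is the curl of its convolution with $K$.

Taking for $X,\tilde X$ two translations gives the log-Lipschitz bound on $K*w$.
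This field is continuous because $K\in L^1$ and $t\mapsto w_t$ is weak-$*$
continuous in $L^\infty$.
\end{proof}

\section{Lagrangian flows}\label{sec:flow}

From now on $V=-\sigma$. A \emph{trajectory} for $(u,V,\bZ)$ is a solution $X$ of
\eqref{eq:rde} with $F_t=\int_0^tu_r(X_r)\,dr$.

\begin{proposition}\label{prop:stab}
Let $u,\tilde u$ be admissible. Trajectories $X,\tilde X$ for $(u,V,\bZ)$ and
$(\tilde u,\tilde V,\tilde\bZ)$ with the same starting point satisfy
\[
|X_t-\tilde X_t|\lesssim\|V-\tilde V\|_{C^3}+\varrho(\bZ,\tilde\bZ)
+\int_0^t\Big(\ell(|X_r-\tilde X_r|)+\|u_r-\tilde u_r\|_\infty\Big)dr .
\]
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:rde}(b) on $[0,t]$, noting that
$\|F-\tilde F\|_{1,[0,t]}=\int_0^t|u_r(X_r)-\tilde u_r(\tilde X_r)|\,dr$.
\end{proof}

One family of approximations serves the whole paper. Given an admissible $u$ and
$\eps\in(0,1]$, set
\[
\Lambda=1+\log(1/\eps),\qquad b=J_\eps u,\qquad W_j=J_\eps V_j,
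\]
and choose a smooth path $Y$ with $\varrho(\bY,\bZ)\le\eps^3$. The fields $b$ are
admissible uniformly in $\eps$, and $W\to V$ in $C^3$ as $\eps\to0$. The
log-Lipschitz bound and \eqref{eq:moll} give, for $0\le m\le3$,
\begin{gather}
\|u-b\|_\infty\lesssim\eps\Lambda,\qquad
\|b\|_\infty+\|Db\|_\infty+\eps\|D^2b\|_\infty+\eps^2\|D^3b\|_\infty
\lesssim\Lambda,\label{eq:b}\\
\|D^m(V-W)\|_\infty\lesssim\eps^{3-m},\qquad
\|W\|_{C^3}+\eps\|D^4W\|_\infty+\eps^2\|D^5W\|_\infty\lesssim1.\label{eq:W}
\end{gather}
Let $\psi\st=\psi^\eps\st$ be the flow, from time $s$ to time $t$, of the
classical equation
\begin{equation}\label{eq:ode}
\dot x=b_t(x)+W_j(x)\dot Y^j_t .
\end{equation}
It is smooth in space, and it preserves measure by Liouville's theorem.

\begin{theorem}\label{thm:flow}
Let $u$ be admissible. From each point $x$ starts exactly one trajectory
$\phi_t(x)$. The map $\phi$ is continuous, each $\phi_t$ preserves measure, and
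$\phi$ is the unique solution of \eqref{eq:flow} in the sense of controlled paths
of continuous maps. With $\delta=(\omega_\bZ(s,t)+|t-s|)^{1/p}$, we have
\begin{equation}\label{eq:davie}
\phi\st=\int_s^tu_r(\phi_r)\,dr+V_j(\phi_s)Z^j\st
+(DV_j\,V_i)(\phi_s)\ZZ^{ij}\st+O(\delta^3)
\end{equation}
uniformly in $x$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:stab} and Osgood's lemma (Lemma~\ref{lem:osgood}) give
uniqueness of trajectories. They also show that $\psi^\eps_{0,t}(x)$ is Cauchy as
$\eps\to0$, uniformly in $(t,x)$. The limit $\phi$ is continuous and preserves
measure. The drift terms $\int_0^\cdot b_r(\psi^\eps_{0,r})\,dr$ converge in
$1$-variation to $\int_0^\cdot u_r(\phi_r)\,dr$. By Theorem~\ref{thm:rde}(b),
$\phi_\cdot(x)$ is therefore a trajectory, and Theorem~\ref{thm:rde}(a) gives
\eqref{eq:davie}.

Since $p\ge2$, \eqref{eq:davie} yields $\|\phi\st\|_\infty\lesssim\delta$ and
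$\|\phi\st-V_j(\phi_s)Z^j\st\|_\infty\lesssim\delta^2$. So $(\phi,V(\phi))$ is a
controlled path for the supremum norm. Summing \eqref{eq:davie} over fine
partitions gives \eqref{eq:flow}. Conversely, any controlled solution, evaluated
at $x$, is a trajectory and hence equals $\phi_\cdot(x)$.
\end{proof}

We call $\phi$ \emph{the flow of $u$}. Together with Lemma~\ref{lem:BS}, this
proves part (1) of Theorem~\ref{thm:main}.

\section{Existence of solutions}\label{sec:exist}

\begin{proposition}\label{prop:push}
Let $u$ be admissible with flow $\phi$, and let $w_0\in L^\infty$. Then
$w_t=(\phi_t)_\#w_0$ solves the linear equation with drift $u$.
\end{proposition}

\begin{proof}
We have $\|w_t\|_\infty\le\|w_0\|_\infty$, and $w\in C_tW^{-1,1}$ by
Lemma~\ref{lem:BS}. Fix $s<t$ and let $\delta$ be as in \eqref{eq:davie}, so that
$|t-s|\lesssim\delta^2\lesssim1$. For smooth $f$ we have
$w^\natural\st(f)=\int w_0\,Qf$, where
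\[
Qf=f(\phi_t)-f(\phi_s)-\int_s^t(u_r\sg f)(\phi_r)\,dr-(A\st f)(\phi_s).
\]
We claim that $\|Qf\|_{L^1}\lesssim\delta^3\|f\|_{W^{3,1}}$. By density, this
gives $\|w^\natural\st\|^{p/3}_{W^{-3,1}}\lesssim\omega_\bZ(s,t)+|t-s|$, and the
proposition follows.

Let $g=J_\delta f$. As the flow preserves measure, estimating each term
separately and using \eqref{eq:moll} gives
\[
\|Q(f-g)\|_{L^1}\lesssim\sum_{m=0}^2\delta^m\|f-g\|_{W^{m,1}}
\lesssim\delta^3\|f\|_{W^{3,1}} .
\]
For $Qg$ we use that $|\phi_r-\phi_s|\le C\delta$ for $r\in[s,t]$. Set
\[
G(y)=\sup_{B(y,C\delta)}\sum_{m=1}^3|D^mg|
\lesssim\delta^{-2}\int_{B(y,(C+1)\delta)}\sum_{m=1}^3|D^mf| ,
\]
so that $\|G\|_{L^1}\lesssim\|f\|_{W^{3,1}}$. Expand $g$ to second order at
$\phi_s$, and insert \eqref{eq:davie} and the second identity in \eqref{eq:chen}:
\[
g(\phi_t)-g(\phi_s)=\nabla g(\phi_s)\cdot\int_s^tu_r(\phi_r)\,dr
+(A\st g)(\phi_s)+O\big(\delta^3G(\phi_s)\big).
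\]
Replacing $\nabla g(\phi_s)$ by $\nabla g(\phi_r)$ under the integral costs
$O(|t-s|\,\delta\,G(\phi_s))$. Thus $|Qg|\lesssim\delta^3G(\phi_s)$, and
integration in $x$ proves the claim.
\end{proof}

\begin{theorem}\label{thm:exist}
Under the assumptions of Theorem~\ref{thm:main}, equation \eqref{eq:euler} has a
solution.
\end{theorem}

\begin{proof}
Let $\phi^0_t=\Id$, and let $\phi^{n+1}$ be the flow of
$u^{n+1}_t=K*((\phi^n_t)_\#w_0)$. By Lemma~\ref{lem:BS} these drifts are
admissible uniformly in $n$. By \eqref{eq:davie} the functions
$d_N(t)=\sup_{n,m\ge N}\|\phi^n_t-\phi^m_t\|_\infty$ are bounded, and they
decrease in $N$. Proposition~\ref{prop:stab} and Lemma~\ref{lem:BS} give
\[
d_{N+1}(t)\lesssim\int_0^t\ell(d_N(r))\,dr .
\]
Osgood's lemma shows that $\lim_Nd_N=0$, and by the last inequality the
convergence is uniform. So $\phi^n$ converges uniformly to a continuous,
measure-preserving $\phi$. By Lemma~\ref{lem:BS}, $u^n$ converges uniformly to
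$u=K*(\phi_\#w_0)$. By Proposition~\ref{prop:stab} and Osgood's lemma, $\phi$ is
the flow of $u$. Proposition~\ref{prop:push} now shows that $\phi_\#w_0$ solves
\eqref{eq:euler}.
\end{proof}

\section{Uniqueness of the solution}\label{sec:uniq}

The task is to prove uniqueness for the linear equation with a fixed admissible
drift $u$. We compare an arbitrary solution with the classical flow $\psi$ of
\eqref{eq:ode}.

\subsection{Approximate duality}

Define $B^1\st=Y^j\st W_j$, $B^2\st=\YY^{ij}\st W_iW_j$ and $B=B^1+B^2$. We work
with the following control and seminorms, both adapted to the scale $\eps$:
\[
\omega_\eps(s,t)=\omega_\bY(s,t)+\Lambda|t-s|,\qquad
[g]_k=\sum_{m=1}^k\eps^{m-1}\|D^mg\|_\infty .
\]

\begin{lemma}\label{lem:psi}
There are $c\in(0,1]$ and $C_0\ge1$, independent of $\eps$, with the following
property. If $\omega_\eps(s,t)\le c$ and $\delta=\omega_\eps(s,t)^{1/p}$, then
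for all $g\in C^3$
\begin{align}
[g\circ\psi\st]_3&\le C_0[g]_3,\label{eq:h0}\\
[g\circ\psi\st-g]_2&\lesssim\delta\eps^{-1}[g]_3,\label{eq:h1}\\
[g\circ\psi\st-g-B^1\st g]_1&\lesssim\delta^2\eps^{-2}[g]_3.\label{eq:h2}
\end{align}
\end{lemma}

\begin{proof}
Fix $x$ and let
$P_r=(\psi_{s,r},D\psi_{s,r},\eps D^2\psi_{s,r},\eps^2D^3\psi_{s,r})(x)$.
Differentiating \eqref{eq:ode} three times in $x$ gives
\[
\dot P=\hat b_r(P)+\hat W_j(P)\dot Y^j_r,\qquad P_s=(x,\Id,0,0).
\]
Here, for a vector field $U$, the components of $\hat U(y,a_1,a_2,a_3)$ are
\begin{gather*}
U,\qquad DU\,a_1,\qquad DU\,a_2+\eps D^2U(a_1,a_1),\\
DU\,a_3+3\eps D^2U(a_1,a_2)+\eps^2D^3U(a_1,a_1,a_1),
\end{gather*}
with $U$ evaluated at $y$ and the mixed term symmetrized. These are polynomials
in $a$ with coefficients $U$, $DU$, $\eps D^2U$ and $\eps^2D^3U$.

Let $\chi(a)$ be a smooth compactly supported function, equal to one on the unit
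ball around $(\Id,0,0)$. By \eqref{eq:b} and \eqref{eq:W},
$\|\chi\hat b\|_\infty\lesssim\Lambda$ and $\|\chi\hat W\|_{C^2}\lesssim1$. Apply
Theorem~\ref{thm:rde}(a), whose constant involves only the $C^2$ norm, to the
equation with these truncated fields, taking for $F$ the integral of its drift.
As $\|F\|_{1,[s,t]}\lesssim\delta^p\le\delta^2$, its solution equals
$P_s+Y^j_{s,r}\hat W_j(P_s)+O(\delta^2)$ at each $r\in[s,t]$. For small $c$ it
therefore stays in the region $\chi=1$, and so coincides with $P$. Writing
$\psi=\psi\st$ and $v=Y^j\st W_j$, we have shown that
\begin{gather*}
|\psi-x|+|D\psi-\Id|+\eps|D^2\psi|+\eps^2|D^3\psi|\lesssim\delta,\\
|\psi-x-v|+|D\psi-\Id-Dv|\lesssim\delta^2 .
\end{gather*}

Assume $[g]_3\le1$, so that $|D^mg|\le\eps^{1-m}$ for $m=1,2,3$. By the first
line and the chain rule, $|D^m(g\circ\psi)|\lesssim\eps^{1-m}$ for $m=1,2,3$, and
$|D^m(g\circ\psi)-D^mg|\lesssim\delta\eps^{-m}$ for $m=1,2$. This proves
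\eqref{eq:h0} and \eqref{eq:h1}. By the second line,
\begin{align*}
D(g\circ\psi)&=\big(Dg+D^2g\,v+O(\delta^2\eps^{-2})\big)
\big(\Id+Dv+O(\delta^2)\big)\\
&=Dg+D(v\sg g)+O(\delta^2\eps^{-2}),
\end{align*}
which is \eqref{eq:h2}.
\end{proof}

Now fix a solution $w$ of the linear equation with drift $u$. Until the end of
the proof of Theorem~\ref{thm:lin}, implicit constants may depend on $w$. Since
$\overline\omega$ is uniformly continuous, there is $\tau_0>0$ such that
$\overline\omega(s,t)\le L$ whenever $t-s\le\tau_0$. On such intervals
\[
\omega_w(s,t)\coloneqq|t-s|+\omega_\bZ(s,t)+\|w^\natural\|^{p/3}_{p/3,[s,t]}
\]
is bounded and superadditive, the variation being taken in $W^{-3,1}$.

\begin{lemma}\label{lem:w}
If $0<t-s\le\tau_0$ and $\delta=\omega_w(s,t)^{1/p}$, then
\[
|w\st(g)|\lesssim\delta\|g\|_{C^1},\qquad
|w\st(g)-w_s(A^1\st g)|\lesssim\delta^2\|g\|_{C^2}.
\]
\end{lemma}

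\begin{proof}
Split $g=g_0+g_1$ with $g_1=J_\delta g$. By the boundedness of $w$ and by
\eqref{eq:weak},
\begin{align*}
|w\st(g_0)|&\lesssim\|g_0\|_\infty,\\
|w\st(g_1)-w_s(A^1\st g_1)|&\lesssim\delta^2\|g_1\|_{C^2}+\delta^3\|g_1\|_{C^3}.
\end{align*}
Moreover $|w_s(A^1\st g_i)|\lesssim\delta\|g_i\|_{C^1}$ for $i=0,1$. The two
claims follow from \eqref{eq:moll} with $k=1$ and $k=2$ respectively.
\end{proof}

The next estimate is the heart of the proof.

\begin{proposition}\label{prop:dual}
If $0\le S'-S\le\tau_0$ and $\omega_\eps(S,S')\le c$, then for all smooth $f$
\[
|w_{S'}(f)-w_S(f\circ\psi_{S,S'})|\lesssim\eps\,[f]_3 .
\]
\end{proposition}

\begin{proof}
By homogeneity it suffices to prove the bound $\lesssim\eps$ when $[f]_3\le1$.
For $t\in[S,S']$ let $h_t=f\circ\psi_{t,S'}$. Then $h_s=h_t\circ\psi\st$ for
$s\le t$, and $[h_t]_3\le C_0$ by \eqref{eq:h0}. Set
\[
E^n=A^n-B^n,\qquad E=E^1+E^2,\qquad \Xi\st=w_s(E\st h_t).
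\]

\emph{Step 1: reduction to sums of $\Xi$.} Keep $\eps$ fixed. Since
\eqref{eq:ode} is a classical equation and $\YY\st=O_\eps(|t-s|^2)$, Taylor's
formula gives
\[
h_s-h_t=\int_s^tb_r\sg h_t\,dr+B\st h_t+O_\eps(|t-s|^2)
\]
uniformly on $\T^2$. Insert this and \eqref{eq:weak} into
$w_t(h_t)-w_s(h_s)=w\st(h_t)-w_s(h_s-h_t)$. We obtain
\begin{gather*}
w_t(h_t)-w_s(h_s)=\Xi\st+\int_s^tw_r\big((u_r-b_r)\sg h_t\big)\,dr+R\st,\\
R\st=w^\natural\st(h_t)+\int_s^tw_{s,r}(b_r\sg h_t)\,dr+O_\eps(|t-s|^2).
\end{gather*}
Because $w\in C_tW^{-1,1}$, both $\|w\st\|_{W^{-1,1}}$ and, by \eqref{eq:weak},
$\|w^\natural\st\|_{W^{-3,1}}$ tend to zero uniformly as $t-s\to0$. In addition
$w^\natural$ has finite $\frac p3$-variation on $[S,S']$, with $\frac p3<1$.
Hence $\sum_\Pi|R\st|\to0$ as the mesh $|\Pi|$ of a partition of $[S,S']$ tends
to zero. By \eqref{eq:b}, the terms containing $u-b$ add up to
$O(\eps\Lambda|S'-S|)=O(\eps)$. Therefore
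\begin{equation}\label{eq:red}
|w_{S'}(h_{S'})-w_S(h_S)|\le C\eps
+\limsup_{|\Pi|\to0}\Big|\sum_{[s,t]\in\Pi}\Xi\st\Big| .
\end{equation}

\emph{Step 2: the size of $E$.} The function
\[
\omega(s,t)=\omega_\eps(s,t)+\omega_w(s,t)+\eps^{-3p}\|Z-Y\|^p_{p,[s,t]}
+\eps^{-3p/2}\|\ZZ-\YY\|^{p/2}_{p/2,[s,t]}
\]
is superadditive on $[S,S']$, and $\omega(S,S')\lesssim1$ by the choice of $Y$.
With $\delta=\omega(s,t)^{1/p}$, we claim that
\begin{equation}\label{eq:E}
\|E^n\st g\|_{C^k}\lesssim\delta^n\eps^{4-n-k}[g]_{n+k}
\qquad(n=1,2,\ \ n+k\le3).
\end{equation}
To see this, write
\begin{align*}
E^1&=Z^j(V_j-W_j)+(Z-Y)^jW_j,\\
E^2&=\ZZ^{ij}\big(V_i(V_j-W_j)+(V_i-W_i)W_j\big)+(\ZZ-\YY)^{ij}W_iW_j,
\end{align*}
and expand the derivatives of $E^n\st g$ of order at most $k$ by the Leibniz
rule. Each term contains one factor $D^lg$ with $l\ge1$, which is at most
$\eps^{1-l}[g]_l$. By \eqref{eq:W} and the definition of $\omega$, the product of
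the other factors is $O(\delta^n\eps^{3-m})$. Here $m$ is the number of
derivatives falling on $V-W$, and $m=0$ for the terms with $Z-Y$ or $\ZZ-\YY$.
Since $l+m\le n+k$, the claim follows.

\emph{Step 3: $\Xi$ is almost additive.} Let $s\le r\le t$. By Chen's relation in
\eqref{eq:chen},
\[
E\st-E_{s,r}-E_{r,t}=A^1_{s,r}A^1_{r,t}-B^1_{s,r}B^1_{r,t}
=A^1_{s,r}E^1_{r,t}+E^1_{s,r}B^1_{r,t}.
\]
Substituting this in $\Xi\st$ gives
\begin{equation}\label{eq:four}
\begin{aligned}
\Xi_{s,r}+\Xi_{r,t}-\Xi\st={}&
w_s\big(E^1_{s,r}(h_r-h_t-B^1_{r,t}h_t)\big)
+w_s\big(E^2_{s,r}(h_r-h_t)\big)\\
&+\Big(w_{s,r}(E^1_{r,t}h_t)-w_s(A^1_{s,r}E^1_{r,t}h_t)\Big)
+w_{s,r}(E^2_{r,t}h_t).
\end{aligned}
\end{equation}
Recall that $h_r=h_t\circ\psi_{r,t}$. Estimate the first two terms by
\eqref{eq:E} with $k=0$, followed by \eqref{eq:h2} and \eqref{eq:h1}. Estimate
the last two by Lemma~\ref{lem:w}, followed by \eqref{eq:E} with $k=2$ and $k=1$.
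Up to constants, the four bounds are
\[
\delta\eps^3\cdot\delta^2\eps^{-2},\qquad
\delta^2\eps^2\cdot\delta\eps^{-1},\qquad
\delta^2\cdot\delta\eps,\qquad
\delta\cdot\delta^2\eps .
\]
Each of them equals $\eps\,\omega(s,t)^{3/p}$. Since $3/p>1$,
Lemma~\ref{lem:young} gives $|\sum_\Pi\Xi\st-\Xi_{S,S'}|\lesssim\eps$ for every
partition $\Pi$. Finally $|\Xi_{S,S'}|\lesssim\eps^2$ by \eqref{eq:E}, and
\eqref{eq:red} concludes the proof.
\end{proof}

\subsection{Uniqueness for the linear equation}

\begin{theorem}\label{thm:lin}
Let $u$ be admissible with flow $\phi$. Every solution of the linear equation
with drift $u$ satisfies $w_t=(\phi_t)_\#w_0$.
\end{theorem}

\begin{proof}
The solutions form a vector space, so by Proposition~\ref{prop:push} we may
assume $w_0=0$. Let $\tau=\min\{\tau_0,\,c/(2\log(2C_0))\}$, which does not depend
on $\eps$. It is enough to show that $w_S=0$ implies $w_{S'}=0$ whenever
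$0<S'-S\le\tau$.

Since $\omega_\eps$ is a control, we can split $[S,S']$ at times
$S=t_0<\dots<t_N=S'$ so that $\omega_\eps(t_{i-1},t_i)\le c$ and
\[
N\le1+\omega_\eps(S,S')/c\le C+\tau\Lambda/c .
\]
For smooth $f$ let $f_i=f\circ\psi_{t_i,S'}$. Then
$f_{i-1}=f_i\circ\psi_{t_{i-1},t_i}$, and \eqref{eq:h0} gives
$[f_i]_3\lesssim C_0^N\|f\|_{C^3}$. Apply Proposition~\ref{prop:dual} to $f_i$ on
$[t_{i-1},t_i]$ and sum over $i$. As $w_S=0$ and
$NC_0^N\le(2C_0)^N\lesssim e^{\Lambda/2}$, we find
\[
|w_{S'}(f)|\lesssim\eps\,NC_0^N\|f\|_{C^3}\lesssim\eps^{1/2}\|f\|_{C^3}.
\]
Letting $\eps\to0$ gives $w_{S'}=0$.
\end{proof}

\subsection{Uniqueness and continuity for the Euler equation}

\begin{theorem}\label{thm:cont}
Every solution of \eqref{eq:euler} is advected by the flow of its velocity. For
each bounded set of data there is $\alpha>0$ such that any solutions $w,\tilde w$
with data $(w_0,\sigma,\bZ)$, $(\tilde w_0,\tilde\sigma,\tilde\bZ)$ in this set
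satisfy
\[
\sup_{t\le T}\|w_t-\tilde w_t\|_{W^{-1,1}}\lesssim a^\alpha,\qquad
a=\|w_0-\tilde w_0\|_\infty+\|\sigma-\tilde\sigma\|_{C^3}+\varrho(\bZ,\tilde\bZ).
\]
In particular the solution is unique. The solution map is also continuous into
$L^\infty_{t,x}$ with the weak-$*$ topology.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:BS} the velocities $u,\tilde u$ are admissible, so
Theorem~\ref{thm:lin} gives $w=\phi_\#w_0$ and
$\tilde w=\tilde\phi_\#\tilde w_0$. Consequently the norms of $w,\tilde w$ and of
$u,\tilde u$ are bounded in terms of the data alone. Let
$d(t)=\|\phi_t-\tilde\phi_t\|_\infty$. Writing
$w-\tilde w=(\phi_\#w_0-\tilde\phi_\#w_0)+\tilde\phi_\#(w_0-\tilde w_0)$ and using
Lemma~\ref{lem:BS}, we get
\[
\|u_t-\tilde u_t\|_\infty+\|w_t-\tilde w_t\|_{W^{-1,1}}\lesssim\ell(d(t))+a .
\]
Proposition~\ref{prop:stab} then yields $d(t)\lesssim a+\int_0^t\ell(d(r))\,dr$.
By Osgood's lemma $d\lesssim a^\beta$ for some $\beta\in(0,1]$, and the estimate
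follows with $\alpha=\beta/2$. Finally, on bounded subsets of $L^\infty_{t,x}$,
convergence in $C_tW^{-1,1}$ implies weak-$*$ convergence.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The Wong--Zakai theorem follows as in \cite{RT24}. For fractional Brownian motion
with Hurst index $H\in(\frac13,\frac12]$ and $p\in(\frac1H,3)$, the lifts of the
dyadic piecewise linear approximations converge almost surely for $\varrho$
\cite[Chapter~15]{FV10}. By Theorem~\ref{thm:cont}, the corresponding solutions
converge almost surely as well.
\end{remark}

\appendix
\section{The lemmas of Young and Osgood}

The first lemma is Young's estimate \cite{You36}, which underlies the sewing
lemma.

\begin{lemma}\label{lem:young}
Let $\omega\ge0$ be superadditive on $[S,S']$ and let $\theta>1$. Suppose that
$|\Xi_{s,r}+\Xi_{r,t}-\Xi\st|\le\kappa\,\omega(s,t)^\theta$ for all
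$s\le r\le t$. Then every partition $\Pi$ of $[S,S']$ satisfies
\[
\Big|\sum_{[s,t]\in\Pi}\Xi\st-\Xi_{S,S'}\Big|
\le C_\theta\,\kappa\,\omega(S,S')^\theta .
\]
\end{lemma}

\begin{proof}
A partition with $n\ge1$ interior points has one, $t_i$, with
$\omega(t_{i-1},t_{i+1})\le2\omega(S,S')/n$. Removing it changes the sum by at
most $\kappa(2\omega(S,S')/n)^\theta$. Repeat until no interior point is left,
and use $\sum_nn^{-\theta}<\infty$.
\end{proof}

\begin{lemma}\label{lem:osgood}
Let $d\ge0$ be bounded and measurable on $[0,T]$, with
$d(t)\le a+C\int_0^t\ell(d(r))\,dr$ for some $a\ge0$. Then $d\le C'(a+a^\beta)$,
where $\beta=e^{-CT}$ and $C'$ depends only on $C$ and $T$.
\end{lemma}

\begin{proof}
We may assume $a>0$. The right-hand side $m(t)$ of the hypothesis satisfies
$m'\le C\ell(m)$, hence $\int_a^{m(t)}dr/\ell(r)\le CT$. If $m(t)\le1$, this says
that $1+\log(1/m(t))\ge\beta(1+\log(1/a))$, so $m(t)\le e\,a^\beta$. If $m(t)>1$,
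it shows that $a$ is bounded below in terms of $CT$ and that
$m(t)\le e^{CT}\max(1,a)$. In that case $m(t)\le C'a$.
\end{proof}

\end{document}
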